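\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\title[Coarse embeddings of orbit spaces by Gaussian maxima]{Coarse embeddings of orbit spaces by Gaussian maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weighill proved that coarse embeddability into Hilbert space passes to quotients by finite groups of isometries. We give a short, self-contained proof: realize the Hilbert space by Gaussian random variables and take the maximum over each orbit. The resulting embedding is explicit, and its control functions are constant multiples of the original ones. A variation on the construction answers Weighill's question about coarsely $n$-to-$1$ maps.
\end{abstract}

\maketitle

\section{Introduction}

Whether a metric space coarsely embeds into Hilbert space matters both in topology, where Yu~\cite{yu} derived the coarse Baum--Connes Conjecture from such an embedding for discrete spaces of bounded geometry, and in machine learning, where data defined up to symmetry must be turned into vectors~\cite{cimp}. In both settings one meets quotients by finite groups. Finite asymptotic dimension and, under bounded geometry, Property A pass to these quotients~\cite{dydakvirk, kasprowski}, and Weighill~\cite{weighill} showed that coarse embeddability does too. The purpose of this note is to give a simpler proof of his theorem.

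\begin{Theorem}[Weighill]\label{thm:main}
Suppose that a finite group $G$ acts by isometries on a metric space $X$. If $X$ coarsely embeds into a Hilbert space, then so does $X/G$.
\end{Theorem}

As observed in \cite{weighill}, this contains the following statement about symmetric products.

\begin{Theorem}[Weighill]\label{thm:sym}
If $X$ coarsely embeds into a Hilbert space, then for each $k \geq 1$ so does the space $\mathcal{E}^k X$ of unordered $k$-tuples in $X$ with the $1$-Wasserstein distance.
\end{Theorem}

The original proof starts from Theorem~\ref{thm:sym}. It compares the Wasserstein and sliced Wasserstein distances in $\mathbb{R}^n$ using estimates on spherical caps and the Beta function, converts the sliced distance into an embedding by a theorem of Schoenberg~\cite{schoenberg}, and reaches infinite dimensions through Nowak's theorem~\cite{nowak} that coarse embeddability is determined by finite subsets. Sharper comparisons of this kind have since been found by Dym et al.~\cite{dym}.

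The work closest to ours concerns the \emph{max filters} $x \mapsto \max_{g \in G} \langle w, gx \rangle$ of Cahill, Iverson, Mixon and Packer~\cite{cimp}, where $G \leq O(n)$ and $w \in \mathbb{R}^n$ is a template vector. For finite $G$ they showed that enough random templates give a bi-Lipschitz embedding of $\mathbb{R}^n/G$, and Mixon and Qaddura~\cite{mq} used Gaussian templates to bound its distortion independently of $n$. Blum-Smith et al.~\cite{bdmqv} deduced the bi-Lipschitz analogue of Theorem~\ref{thm:main} by restricting to finite subsets and embedding these equivariantly in orthogonal representations of $G$. With Nowak's theorem, their argument also adapts to coarse embeddings.

We take from \cite{cimp, mq} the maximum over an orbit, the Gaussian template, and the observation that a difference of two maxima is one of $|G|^2$ linear expressions. The simplification is that these ideas can be applied directly to $X$, by regarding a single random maximum as a point of $L^2$. One can then treat each pair of orbits separately, with no need to find a finite set of templates that serves all pairs at once, and the only estimate left is a union bound. The group need not act on the Hilbert space, there is no reduction to finite dimensions, and the proof uses none of the theorems just cited.

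Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:bounds} proves the one lemma required, and Section~\ref{sec:embed} deduces Theorems~\ref{thm:main} and~\ref{thm:sym}. The final section, on which those proofs do not depend, answers a question from \cite{weighill} and compares our constants with those known for max filters.

\section{Preliminaries}\label{sec:prelim}

\begin{Definition}
A map $f \colon X \to Y$ between metric spaces is a \emph{coarse embedding} with \emph{control functions} $\rho_-, \rho_+ \colon [0,\infty) \to [0,\infty)$ if these functions are non-decreasing, $\rho_-$ is unbounded, and
\[
\rho_-(d(x,x')) \leq d(f(x), f(x')) \leq \rho_+(d(x,x')) \qquad \text{for all } x, x' \in X.
\]
\end{Definition}

When a finite group $G$ acts on $X$ by isometries, we write $[x]$ for the orbit of $x$. The metric on $X/G$ is $d([x],[y]) = \min_{g,h \in G} d(gx, hy)$.

We use the standard realization of a Hilbert space $H$ by Gaussian random variables (see e.g.~\cite{janson}). We may assume that $H$ is real. Choose an orthonormal basis $(e_i)_{i \in I}$, of any cardinality, and independent standard Gaussian variables $(\gamma_i)_{i \in I}$ on a product probability space $\Omega$. The $\gamma_i$ are orthonormal, so $e_i \mapsto \gamma_i$ extends to a linear isometry
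\[
Z \colon H \to L^2(\Omega).
\]
Each $Z(v)$ is Gaussian with mean $0$ and variance $\|v\|^2$, since this holds for finite combinations of the $e_i$ and passes to $L^2$ limits. The standard Gaussian density is everywhere less than $1/2$, so
\begin{equation}\label{eq:small}
\mathbb{P}\big( |Z(v)| < \varepsilon \|v\| \big) \leq \varepsilon \qquad \text{for all } v \in H \text{ and } \varepsilon > 0.
\end{equation}
We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. Maxima of finitely many elements of $L^2(\Omega)$ are taken pointwise, and again lie in $L^2(\Omega)$.

\section{Bounds on Gaussian maxima}\label{sec:bounds}

\begin{Lemma}\label{lemma:max}
Let $u_1, \ldots, u_k, v_1, \ldots, v_k \in H$ and let $D = \max_i Z(u_i) - \max_j Z(v_j)$. Then
\[
\frac{1}{3k^2} \min_{i,j} \|u_i - v_j\| \leq \|D\|_2 \leq \sqrt{k}\, \max_i \|u_i - v_i\|.
\]
\end{Lemma}

\begin{proof}
Almost surely,
\begin{equation}\label{eq:pointwise}
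\min_{i,j} |Z(u_i - v_j)| \leq |D| \leq \max_i |Z(u_i - v_i)|.
\end{equation}
The first inequality holds because both maxima in $D$ are attained. The second holds because changing each entry of a list by at most $c$ changes its maximum by at most $c$.

The second inequality gives $\mathbb{E}[D^2] \leq \sum_i \mathbb{E}[Z(u_i - v_i)^2] = \sum_i \|u_i - v_i\|^2$, and the upper bound follows.

For the lower bound, let $r = \min_{i,j} \|u_i - v_j\|$ and apply \eqref{eq:small} with $\varepsilon = 1/(2k^2)$ to each of the $k^2$ vectors $u_i - v_j$. By the union bound, with probability at least $1/2$ we have $|Z(u_i - v_j)| \geq r/(2k^2)$ for all $i,j$, and hence $|D| \geq r/(2k^2)$. Therefore $\mathbb{E}[D^2] \geq r^2/(8k^4) \geq (r/(3k^2))^2$.
\end{proof}

\section{Coarse embeddings into Hilbert space}\label{sec:embed}

\subsection{Orbit spaces}

The embedding of $X/G$ is given by a single formula.

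\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f \colon X \to H$ be a coarse embedding with control functions $\rho_-, \rho_+$, and let $k = |G|$. Define
\[
\Phi \colon X/G \to L^2(\Omega), \qquad \Phi([x]) = \max_{g \in G} Z(f(gx)).
\]
The right-hand side depends only on the orbit of $x$. Given two orbits at distance $t$, choose representatives $x, y$ with $d(x,y) = t$. For all $g, h \in G$ we have $d(gx, gy) = t$ and $d(gx, hy) \geq t$, so
\[
\|f(gx) - f(gy)\| \leq \rho_+(t) \qquad \text{and} \qquad \|f(gx) - f(hy)\| \geq \rho_-(t).
\]
Lemma~\ref{lemma:max}, applied to $u_g = f(gx)$ and $v_g = f(gy)$, now gives
\begin{equation}\label{eq:final}
\frac{1}{3k^2}\, \rho_-(t) \leq \|\Phi([x]) - \Phi([y])\|_2 \leq \sqrt{k}\, \rho_+(t).
\end{equation}
Thus $\Phi$ is a coarse embedding.
\end{proof}

\subsection{Symmetric products}

The $1$-Wasserstein distance between unordered tuples $(x_i)$ and $(y_i)$ is $\min_{\pi \in S_k} \frac{1}{k} \sum_i d(x_i, y_{\pi(i)})$. In other words, $\mathcal{E}^k X = X^k/S_k$, where $X^k$ has the metric $\frac{1}{k} \sum_i d(x_i, y_i)$ and $S_k$ permutes the coordinates.

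\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $f$ and $\rho_\pm$ be as above. If $(x_i)$ and $(y_i)$ are at distance $t$ in $X^k$, then $t \leq \max_i d(x_i, y_i) \leq kt$. Applying $f$ in each coordinate therefore gives a coarse embedding of $X^k$ into the Hilbert space $H^k$, with control functions $\rho_-(t)$ and $\sqrt{k}\, \rho_+(kt)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

\subsection{Coarsely $n$-to-$1$ maps}

A map $p \colon X \to Y$ of metric spaces is \emph{coarsely $n$-to-$1$}~\cite{miyatavirk, dydakvirk} if
\begin{itemize}
\item there is a non-decreasing $\sigma \colon [0,\infty) \to [0,\infty)$ such that $d(p(x), p(x')) \leq \sigma(d(x,x'))$ for all $x, x' \in X$, and
\item for every $R$ there is an $S$ such that the preimage of any set of diameter at most $R$ is a union of at most $n$ sets of diameter at most $S$.
\end{itemize}
Question~1 of \cite{weighill} asks whether surjections of this kind preserve coarse embeddability. We know of no earlier answer. Maxima can be used here as well, one scale at a time. The Gaussian kernel and the summation over scales in the proof below are standard devices~\cite{schoenberg, yu, dg}.

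\begin{Theorem}\label{thm:nto1}
Let $p \colon X \to Y$ be surjective and coarsely $n$-to-$1$. If $X$ coarsely embeds into a Hilbert space, then so does $Y$.
\end{Theorem}

\begin{proof}
Let $f$ and $\rho_\pm$ be as above, and write $a^+ = \max(a,0)$. Fix an integer $L \geq 1$, let $S$ correspond to $R = 2L$, and choose $\lambda > 0$ with $\lambda \rho_+(S) \leq 1/L$. For $x \in X$ put
\[
\xi_x = \exp\big( \lambda Z(f(x)) - \lambda^2 \|f(x)\|^2 \big).
\]
From $\mathbb{E}[e^{Z(v)}] = e^{\|v\|^2/2}$ we get
\begin{equation}\label{eq:kernel}
\langle \xi_x, \xi_{x'} \rangle = \exp\big( -\lambda^2 \|f(x) - f(x')\|^2/2 \big).
\end{equation}
So the $\xi_x$ are positive functions of norm $1$, and $\|\xi_x - \xi_{x'}\|_2 \leq \lambda \|f(x) - f(x')\|$.

For $y \in Y$ define the weight
\[
w_y(x) = \big( 1 - \lceil d(y, p(x)) \rceil / L \big)^+.
\]
It takes finitely many values, all in $[0,1]$, and vanishes outside the preimage of the ball $B(y,L)$. Write this preimage as a union of at most $n$ non-empty sets of diameter at most $S$, and choose in each a point maximizing $w_y$ on that set. Let $F_y$ be the set of chosen points, and put
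\[
\eta_y = \max_{x \in F_y} w_y(x)\, \xi_x.
\]

Let $y, y' \in Y$ be at distance $t$. We first bound $\|\eta_y - \eta_{y'}\|_2$ from above. If $w_y(x) > 0$, then some $z \in F_y$ has $d(x,z) \leq S$ and $w_y(z) \geq w_y(x)$, so that $w_y(x) \xi_x - \eta_y \leq |\xi_x - \xi_z|$. Hence $\|(w_y(x) \xi_x - \eta_y)^+\|_2 \leq 1/L$, and this also holds when $w_y(x) = 0$. Since $|w_y - w_{y'}| \leq (t+1)/L$, it follows that
\[
\|(\eta_{y'} - \eta_y)^+\|_2 \leq \sum_{x \in F_{y'}} \|(w_{y'}(x) \xi_x - \eta_y)^+\|_2 \leq n(t+2)/L.
\]
By symmetry,
\begin{equation}\label{eq:near}
\|\eta_y - \eta_{y'}\|_2 \leq 2n(t+2)/L.
\end{equation}

For a lower bound, note that $F_y$ contains a point of weight $1$ because $p$ is surjective. Thus $\|\eta_y\|_2 \geq 1$, and likewise $\|\eta_{y'}\|_2 \geq 1$. If $x \in F_y$ and $x' \in F_{y'}$, then $\sigma(d(x,x')) \geq t - 2L$, so $d(x,x')$, and with it $\|f(x) - f(x')\|$, tends to infinity uniformly as $t \to \infty$. By \eqref{eq:kernel} there is a number $T_L \geq L$, independent of $y$ and $y'$, such that $t \geq T_L$ implies
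\[
\langle \eta_y, \eta_{y'} \rangle \leq \sum_{x \in F_y} \sum_{x' \in F_{y'}} \langle \xi_x, \xi_{x'} \rangle \leq \frac{1}{2},
\]
and therefore $\|\eta_y - \eta_{y'}\|_2 \geq 1$.

Finally, write $\eta^L$ for the map built at scale $L$, fix $y_0 \in Y$, and set $\Psi(y) = (\eta^L_y - \eta^L_{y_0})_{L \geq 1}$. By \eqref{eq:near}, $\Psi$ takes values in the Hilbert space $\bigoplus_{L \geq 1} L^2(\Omega)$. Summing the squares of our two bounds gives
\[
\sqrt{\#\{ L : T_L \leq t \}} \leq \|\Psi(y) - \Psi(y')\| \leq 3n(t+2),
\]
so $\Psi$ is a coarse embedding.
\end{proof}

\subsection{Max filters and distortion}

By \eqref{eq:final}, the map $\Phi$ is bi-Lipschitz whenever $f$ is. Moreover, the factor $\sqrt{k}$ can be replaced by $2\sqrt{\ln(2k)}$ using the usual estimate for Gaussian maxima. Indeed, if $s = \max_i \|u_i - v_i\| > 0$ in Lemma~\ref{lemma:max}, then Jensen's inequality and \eqref{eq:pointwise} give
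\[
\exp\left( \frac{\mathbb{E}[D^2]}{4s^2} \right) \leq \sum_{i=1}^k \mathbb{E}\left[ \exp\left( \frac{Z(u_i - v_i)^2}{4s^2} \right) \right] \leq \sqrt{2}\, k.
\]
Passing from $X$ to $X/G$ thus multiplies the least distortion of an embedding into Hilbert space by at most $6k^2 \sqrt{\ln(2k)}$, where $k = |G|$. The factor obtained from \cite{mq, bdmqv} is $4e^{3/2} k^{5/2} \sqrt{\ln(ek)}$. For linear actions on $\mathbb{R}^n$, the embeddings of \cite{cimp, mq} have the advantage of a finite-dimensional target, which $\Phi$ does not provide.

\end{document}
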